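\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\kk{{\sf k}}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

\title{Hilbert functions for which every graded algebra\\ is a limit of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\kk$ be an algebraically closed field and $T$ a Gorenstein sequence. Let $G_T$ parametrize the graded algebras of Hilbert function $T$, and $\Gor(T)$ the Gorenstein ones. N.~Abdallah, J.~Emsalem, A.~Iarrobino and J.~Yam\'eogo proved that $\Gor(T)$ is dense in $G_T$ for $T=(1,3^k,1)$, and asked about the other sequences of codimension three. We answer their question in every codimension and every characteristic. The family $\Gor(T)$ is dense in $G_T$ if and only if $G_T$ is irreducible. This happens exactly when $T$ has codimension at most two, has socle degree at most two, or is $(1,3^k,1)$ or $(1,3,4,3,1)$. We also give a lower bound for the number of components of $G_T$ containing no Gorenstein algebra. This number is unbounded already in codimension three.
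\end{abstract}

\section{Introduction.}
Let $R=\kk[x_1,\ldots,x_r]$, where $\kk$ is algebraically closed of any characteristic. Fix a \emph{Gorenstein sequence} $T=(t_0,t_1,\ldots,t_j)$, that is, the Hilbert function of some graded Artinian Gorenstein algebra. We take $r=t_1$, the \emph{codimension} of $T$, and call $j$ its \emph{socle degree}. The graded quotients $A=R/I$ with Hilbert function $H(A)=T$ form a projective algebraic set $G_T$, in which the Gorenstein quotients form a nonempty open subset $\Gor(T)$.

When $r=2$, A.~Iarrobino showed that $G_T$ is irreducible \cite{Ia}; see also the characteristic-free theorem of D.~Maclagan and G.~Smith \cite{MS}. When $r=3$, S.J.~Diesel showed that $\Gor(T)$ is irreducible \cite{Di}. In higher codimension M.~Boij found reducible families $\Gor(T)$ \cite{Bo}. The following question was posed for $r=3$ by N.~Abdallah, J.~Emsalem, A.~Iarrobino and J.~Yam\'eogo \cite{AEIY}.

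\medskip\noindent
{\bf Question.} For which $T$ is $G_T$ the closure of $\Gor(T)$?
\medskip

Their main theorem gives the answer ``Yes'' for $T=(1,3^k,1)$, where $3$ is repeated $k$ times. Its proof rests on the classification of nets of conics, in characteristic other than $2$ and $3$. By comparing dimensions they obtained the answer ``No'' for $(1,3,5,3,1)$, $(1,3,6,3,1)$ and $(1,3,6,6,3,1)$. For the last of these J.O.~Kleppe had earlier exhibited two components \cite{Kl}. The sequences $(1,3,4,3,1)$ and $(1,3,5,5,3,1)$ are discussed and left undecided in \cite[Section 3.7]{AEIY}.

Our first theorem is a complete answer.

\begin{thm}\label{1thm}
Let $T$ be a Gorenstein sequence of codimension $r$ and socle degree $j$. The following are equivalent.
\begin{enumerate}[(i).]
\item $\Gor(T)$ is dense in $G_T$.
\item $G_T$ is irreducible.
\item $r\le 2$, or $j\le 2$, or $T=(1,3^k,1)$ for some $k\ge 2$, or $T=(1,3,4,3,1)$.
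\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(i) holds because $\Gor(T)$ is open and nonempty. We prove (iii)$\Rightarrow$(ii) in Section \ref{yessec} and (i)$\Rightarrow$(iii) in Section \ref{nosec}. The proof needs no classification of Gorenstein sequences, and none is known for $r\ge4$.

To state the second theorem, put $m=\lfloor j/2\rfloor$ and $h_i=t_i-t_{i-1}$, with $h_0=1$. One calls $T$ an \emph{SI-sequence} if $(h_0,\ldots,h_m)$ is itself the Hilbert function of a standard graded algebra. R.~Stanley showed that all Gorenstein sequences of codimension three are SI-sequences \cite{St}. Each $A\in G_T$ has a unique graded Gorenstein quotient of socle degree $j$, which we denote by $Q(A)$.

\begin{thm}\label{2thm}
Let the Gorenstein sequence $T$ be an SI-sequence. Suppose that $1\le d\le m-1$ and $h_{d+1}\ge 2$. Then on a nonempty open subset of $G_T$ we have
\[
H(Q(A))_i=\min(t_i,t_{d-1})\quad\text{for all } i .
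\]
Consequently $G_T$ has at least $\#\{i: 2\le i\le m,\ h_i\ge2\}$ irreducible components disjoint from $\Gor(T)$.
\end{thm}

This is proved in Section \ref{manysec}. For instance $T=(1,3,5,\ldots,2m+1,\ldots,5,3,1)$ has at least $m-1$ such components. The case $d=1$ gives a component inside the closed locus $U_T$ of \cite{AEIY}, where $H(Q(A))=(1,\ldots,1)$. In particular $U_T\not\subset\overline{\Gor(T)}$ for $T=(1,3,5,5,3,1)$.

Our main obstruction comes from a classical idea, familiar from complete collineations and the Jantzen filtration: when a family of maps drops rank, it leaves a nonzero map from the kernel to the cokernel. J.~Jelisiejew uses completed quadrics in this way in his construction of the Iarrobino scheme, which shows that limits of Gorenstein algebras have filtrations with self-dual quotients \cite{Je}. Corollary \ref{pairingcor} is a graded form of the first step of that filtration. Proposition \ref{rigidprop} is also close to the criterion of J.~Jelisiejew and T.~Ma\'ndziuk for an ideal not to be a limit of saturated ideals \cite{JM}, and the use of four collinear points in Proposition \ref{fourprop} parallels their study of $(1,4,4,\ldots)$. The new work here is the construction of obstructed algebras for all the required $T$, the reduction to SI-sequences, and the irreducibility for $(1,3,4,3,1)$.

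\subsubsection*{Glossary of terms.}
\begin{itemize}
\item $S$ is the divided power ring dual to $R$, and $A^\vee\subset S$ is the inverse system of $A$ (Section \ref{dualsec}).
\item $\langle\Gamma\rangle_i\subset S_i$ is spanned by the evaluations at the points of $\Gamma$.
\item $N(A,e)$ consists of the elements of degree at most $e$ having no nonzero multiple in degree $e$ (Definition \ref{Ndef}).
\item $\Grass(n,V)$ parametrizes $n$-dimensional subspaces of $V$, and $\PP(V)=\Grass(1,V)$.
\end{itemize}

\section{Preliminaries.}
\subsection{Inverse systems and sets of points.}\label{dualsec}
See \cite{IK} for Macaulay duality. Let $S=\bigoplus_i S_i$ with $S_i=R_i^*$, and let $R$ act by contraction: $(f\circ G)(g)=G(fg)$. Monomials in capital letters denote the basis of $S$ dual to the monomials of $R$. The map $A=R/I\mapsto A^\vee=I^\perp$ identifies $G_T$ with the set of graded submodules $M\subset S$ having $\dim M_i=t_i$.

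If $F$ spans $A^\vee_j$, then $Q(A)=R/\Ann F$, and its Hilbert function is symmetric. The algebra $A$ is Gorenstein exactly when $A^\vee=R\circ F$.

Points of $\PP^{r-1}$ will always come with a chosen coordinate vector. Write $L_p^{[i]}\in S_i$ for evaluation at $p$, so that $f\circ L_p^{[i]}=f(p)L_p^{[i-\deg f]}$. For a finite set $\Gamma$, the span $\langle\Gamma\rangle_i$ of the $L_p^{[i]}$, $p\in\Gamma$, equals $I(\Gamma)_i^\perp$.

We recall R.~Hartshorne's lifting of monomial ideals \cite{Ht}. Put $z=x_r$ and choose distinct $\alpha_0,\alpha_1,\ldots\in\kk$. For $a\in\mathbb N^{r-1}$, of degree $|a|=\sum a_i$, set
\[
p_a=(\alpha_{a_1},\ldots,\alpha_{a_{r-1}},1),\qquad
f_a=\prod_{i=1}^{r-1}\ \prod_{n<a_i}(x_i-\alpha_nz).
\]
For the coordinatewise order we have
\begin{equation}\label{trieq}
f_a(p_b)\ne0\iff a\le b .
\end{equation}
An \emph{order ideal} is a subset of $\mathbb N^{r-1}$ closed under passing to smaller elements.

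\begin{lemma}\label{pointslem}
Let $\Delta$ be a nonempty finite order ideal, $\Gamma=\{p_a:a\in\Delta\}$ and $P=I(\Gamma)$.
\begin{enumerate}[(i).]
\item The forms $z^{i-|a|}f_a$ with $|a|\le i$ and $a\notin\Delta$ are a basis of $P_i$. Hence $\dim\langle\Gamma\rangle_i=\#\{a\in\Delta:|a|\le i\}$.
\item If all elements of $\Delta$ have degree less than $d$, then $P_{\ge d}$ is generated by $P_d$, and its module of relations is generated by linear relations.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $z^{i-|a|}f_a$ with $|a|\le i$ are a basis of $R_i$. By \eqref{trieq}, those with $a\notin\Delta$ vanish on $\Gamma$, and the others restrict to independent functions on $\Gamma$. This gives (i).

In (ii), $z$ is a nonzerodivisor on $R/P$, and $R/(P,z)$ vanishes in degrees $\ge d$ by (i). So $P$ is $d$-regular. The truncation in degrees $\ge d$ of a $d$-regular module has a linear free resolution \cite{EG}.
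\end{proof}

We use Macaulay's theorem in the following form (see \cite{St}). Every Hilbert function of a graded quotient of a polynomial ring is attained by a lexicographic ideal. In particular, once it takes a value $\le1$ in a positive degree, it is nonincreasing from that degree on.

We also use Krull's bound: passing to the zero set of a section of a vector bundle of rank $n$ lowers the dimension of components by at most $n$.

\subsection{An obstruction to being a limit of Gorenstein algebras.}
Homomorphisms of graded modules are always assumed to preserve degree.

\begin{lemma}\label{jantzenlem}
Let $D=\kk[[\eps]]$, and let $\Phi$ be a homomorphism between graded $R\otimes_\kk D$-modules that are free of finite rank over $D$. Let $\phi$ be its reduction modulo $\eps$. If $\Phi$ has larger rank than $\phi$, there is a nonzero $R$-homomorphism $\ker\phi\to\coker\phi$.
\end{lemma}
\begin{proof}
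Let $C=\coker\Phi$, so that $C/\eps C=\coker\phi$, and let $C'\subset C$ be the kernel of multiplication by $\eps$. Sending the class of $a$ to the class of $\Phi(a)/\eps$ defines a surjective homomorphism $\ker\phi\to C'$.

By the hypothesis on ranks, $C$ has nonzero $D$-torsion. Let $n\ge1$ be the least integer such that $D/\eps^n$ is a summand of the $D$-module $C$. Checking on cyclic summands, we see that $C'$ lies in $\eps^{n-1}C$ but not in $\eps^nC$, and that multiplication by $\eps^{n-1}$ is an isomorphism $C/\eps C\to\eps^{n-1}C/\eps^nC$. The required map is the composite
\[
\ker\phi\to C'\to\eps^{n-1}C/\eps^nC\cong C/\eps C.\qedhere
\]
\end{proof}

\begin{definition}\label{Ndef}
Let $A\in G_T$ and $1\le e\le j$. Let $E$ be the graded $R$-module with $E_i=\Hom_\kk(A_{e-i},A_e)$ for $0\le i\le e$, and action $(f\psi)(b)=\psi(fb)$. Define
\[
\phi_{A,e}:A/A_{>e}\to E,\qquad \phi_{A,e}(a)(b)=ab,
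\]
and put $N(A,e)=\ker\phi_{A,e}$.
\end{definition}

If $A$ is Gorenstein, every nonzero homogeneous element has a nonzero multiple in degree $j$. Hence $N(A,e)=0$ for all $e$.

\begin{proposition}\label{rigidprop}
Suppose that every homomorphism $N(A,e)\to\coker\phi_{A,e}$ is zero. Then the Hilbert function of $N(A',e)$ is constant for $A'$ in an open neighborhood of $A$ in $G_T$. If also $N(A,e)\ne0$, then $A\notin\overline{\Gor(T)}$.
\end{proposition}
\begin{proof}
The maps $\phi_{A',e}$ form a map of graded vector bundles on $G_T$. Near $A$, its rank in each degree is at least its rank at $A$. Suppose that $A$ lies in the closure of the open set where the total rank is larger. Choose an irreducible curve through $A$ meeting that set, normalize it, and complete at a point over $A$. Pulling back the bundle map gives a map $\Phi$ as in Lemma \ref{jantzenlem}, which contradicts the hypothesis.
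\end{proof}

For $e=j$ we have $N(A,j)=\Ann F/I$, the kernel of $A\to Q(A)$. A \emph{balanced pairing} on $N=N(A,j)$ is a bilinear form $\beta:N\times N\to\kk$ that vanishes on $N_a\times N_b$ unless $a+b=j$, and satisfies $\beta(fu,v)=\beta(u,fv)$ for $f\in R$. We do not require symmetry.

\begin{corollary}\label{pairingcor}
If every balanced pairing on $N=N(A,j)$ is zero, then $H(Q(A'))$ is constant for $A'$ near $A$. If also $N\ne0$, then $A\notin\overline{\Gor(T)}$.
\end{corollary}
\begin{proof}
Here $E_i=A_{j-i}^*$, and the image of $A_i$ is the annihilator of $N_{j-i}$. So $(\coker\phi_{A,j})_i=N_{j-i}^*$, and homomorphisms $N\to\coker\phi_{A,j}$ are the same as balanced pairings.
\end{proof}

\section{The irreducible families $G_T$.}\label{yessec}
In this section we prove (iii)$\Rightarrow$(ii) of Theorem \ref{1thm}. If $r\le1$ then $G_T$ is a point, and if $j\le2$ then $G_T=\PP(S_j)$. For $r=2$, every nonempty family $G_T$ of graded Artinian quotients of $\kk[x,y]$ is irreducible \cite{Ia,MS}. For the rest of the section $R=\kk[x,y,z]$.

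\subsection{The case $T=(1,3^k,1)$ in all characteristics.}
Outside characteristics $2$ and $3$ the next statement is contained in \cite[Theorem 1]{AEIY}. The case $k=2$ also falls within the study of colength at most eight by D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray \cite{CEVV}. We give a proof that does not use the classification of nets.

\begin{proposition}
For $T=(1,3^k,1)$ the family $G_T$ is irreducible, of dimension $9$ if $k=2$ and of dimension $8$ if $k\ge3$.
\end{proposition}
\begin{proof}
{\bf Case $k=2$.} Here $G_T$ is the set of $([F],W)\in\PP(S_3)\times\Grass(3,S_2)$ with $R_1\circ F\subset W$. By Krull's bound its components have dimension at least $18-9=9$.

Put $s=\dim R_1\circ F$, so that $F$ is killed by $3-s$ independent linear forms. The locus $s=2$ has dimension $2+3+3=8$: choose the linear form, then $F$, then $W$. The locus $s=1$ has dimension $2+6=8$. So the locus $s=3$, an open subset of $\PP(S_3)=\PP^9$, is dense.

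{\bf Case $k\ge3$.} Let $R/I\in G_T$. We claim that $I\supset I(\mathfrak Z)_{\ge2}$ for some subscheme $\mathfrak Z\subset\PP^2$ of length three. Recall that every such scheme imposes three conditions on forms of each degree $\ge2$.

If the quadrics in $I$ have a common factor $\ell$, then $I_2=\ell R_1$ and $I_3=\ell R_2\oplus\langle f\rangle$. Take for $\mathfrak Z$ the scheme defined by $(\ell,f)$.

Otherwise $I_2=\langle q_1,q_2,q_3\rangle$ with $q_1,q_2$ coprime. The ring $C=R/(q_1,q_2)$ has Hilbert function $(1,3,4,4,\ldots)$ and has a linear nonzerodivisor. Since $t_3=3$, the element $q_3\in C$ is killed by two independent linear forms. Therefore $q_3C$ has dimension exactly one in each degree $\ge2$. So $R/(I_2)$ has dimension three in these degrees, and we take for $\mathfrak Z$ the scheme defined by $I_2$. This proves the claim.

It follows that $I_i=I(\mathfrak Z)_i$ for $2\le i<j$, and that $I_j$ is a hyperplane containing $I(\mathfrak Z)_j$. Conversely, any scheme $\mathfrak Z$ of length three and any such hyperplane define a point of $G_T$, and $I_3$ determines $\mathfrak Z$. Thus a $\PP^2$-bundle over $\Hilb^3(\PP^2)$ maps bijectively to $G_T$. By J.~Fogarty's theorem $\Hilb^3(\PP^2)$ is irreducible of dimension six \cite{Fo}.
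\end{proof}

\subsection{The case $T=(1,3,4,3,1)$.}
\begin{theorem}\label{13431thm}
For $T=(1,3,4,3,1)$ the family $G_T$ is irreducible of dimension $11$.
\end{theorem}
\begin{proof}
A point of $G_T$ consists of a pencil $V=I_2$, a seven-dimensional space $I_3\supset R_1V$, and a class $[F]\in\PP(S_4)$ vanishing on $R_1I_3$. Put $W=I_3^\perp$. Let $G^\circ\subset G_T$ be the open set where $V$ has no common factor. It contains the complete intersections of degrees $(2,2,3)$.

\smallskip\noindent
{\it Step 1. Every component of $G_T$ has dimension at least $10$.}
The condition $R_1V\subset I_3$ defines a subset $\mathcal X$ of $\Grass(2,R_2)\times\Grass(7,R_3)$, the zero set of a section of a bundle of rank $18$. Its components have dimension at least $8+21-18=11$. On $\mathcal X$ consider the Koszul complex of vector bundles
\[
\Lambda^2R_1\otimes V\to R_1\otimes I_3\to R_4 .
\]
The first map is injective in each fiber. Indeed, an element of its kernel is a triple of members of $V$ of the form $(\ell x,\ell y,\ell z)$, and $\dim V=2$ forces $\ell=0$. So its cokernel is a bundle of rank $21-6=15$, and $G_T\subset\mathcal X\times\PP(S_4)$ is the zero set of a section of a bundle of rank $15$. This gives the bound $11+14-15=10$.

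\smallskip\noindent
{\it Step 2. $G^\circ$ is irreducible of dimension $11$.}
For $V$ without common factor, $C=R/(V)$ has depth one and $\dim C_3=\dim C_4=4$. Then $G^\circ$ is the set of triples $(V,[g],[F])$ with $g\in C_3$, $F\in C_4^*$ and $F(R_1g)=0$. Its components have dimension at least $8+3+3-3=11$.

Put $n=\dim R_1g\in\{1,2,3\}$. The possible $[F]$ form a $\PP^{3-n}$. The locus $n=3$ is an open subset of the irreducible $11$-dimensional variety of pairs $(V,[g])$. It suffices to show that the loci $n=1,2$ have dimension at most $10$.

Consider the triples $(V,[g],[\ell])$ with $\ell\in R_1$ and $\ell g=0$ in $C$. The kernel of $\ell:C_3\to C_4$ has the same dimension as the cokernel $(R/(V,\ell))_4$.
\begin{itemize}
\item If $\ell$ divides a nonzero member of $V$, this dimension is $2$. Such pairs $(V,[\ell])$ depend on $2+2+4=8$ parameters.
\item Otherwise $V$ restricts to a pencil of binary quadrics on the line $\ell=0$. The dimension is then $1$ if the line contains one of the finitely many base points of $V$, and $0$ if not. The former pairs depend on $8+1=9$ parameters.
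\end{itemize}
So the triples form a set of dimension at most $9$. Its fiber over $(V,[g])$ is a $\PP^{2-n}$. Hence for $n=1,2$ the corresponding locus of $G^\circ$ has dimension at most $9-(2-n)+(3-n)=10$.

\smallskip\noindent
{\it Step 3. The complement of $G^\circ$.}
Here $V=\ell V'$ with $V'\in\Grass(2,R_1)$, so $V$ depends on $4$ parameters. The spaces $(V)_3^\perp$ and $(V)_4^\perp$ have dimensions $5$ and $6$. Put $s=\dim R_1\circ F$. Given $V$ and $F$, the spaces $W$ with $R_1\circ F\subset W\subset(V)_3^\perp$ form a Grassmannian of dimension $2(3-s)$.
\begin{itemize}
\item The locus $s=3$ has dimension at most $4+5=9$.
\item If $s=1$, then $[F]=[L_p^{[4]}]$ with $p$ in the base locus of $V$. This locus has dimension at most $4+1+4=9$.
\item If $s=2$ and $\ell\circ F\ne0$, then $F$ is killed by a linear form $\ell'$ not proportional to $\ell$. Since $\dim(R/(V,\ell'))_4\le2$, this locus has dimension at most $4+2+1+2=9$.
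\item The locus $\mathcal Y$ where $s=2$ and $\ell\circ F=0$ is irreducible of dimension $4+4+2=10$.
\end{itemize}
By Step 1, the only possible component besides $\overline{G^\circ}$ is $\overline{\mathcal Y}$. It is disjoint from $\Gor(T)$, since $s\le2$ on it. A component contains a nonempty open subset of $G_T$. So $\overline{\mathcal Y}$ is not a component once we show that $\mathcal Y\subset\overline{\Gor(T)}$.

\smallskip\noindent
{\it Step 4. A general point of $\mathcal Y$ is a limit of Gorenstein algebras.}
After a change of coordinates, such a point has
\[
V=\langle xy,xz\rangle,\qquad W=\langle y\circ F,\ z\circ F,\ X^3+G\rangle,
\]
where $F$ and $G$ are general forms in $Y,Z$ of degrees $4$ and $3$.

For a general pair $(F,G)$ we have $\dim R_2\circ F=3$, and $y\circ F$, $z\circ F$, $G$ span the annihilator of a squarefree cubic $f\in\kk[y,z]$. Indeed these conditions are open, and they hold for $F=\sum_{i=1}^3L_{p_i}^{[4]}$, $G=L_{p_1}^{[3]}$ with $p_1,p_2,p_3$ distinct points of the line $x=0$.

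Now let $p_1,p_2,p_3$ be the zeros of $f$ on that line. Since $f$ kills $F$ and $G$,
\[
F=\sum a_iL_{p_i}^{[4]},\qquad G=\sum c_iL_{p_i}^{[3]},
\]
and all $a_i\neq0$ because $\dim R_2\circ F=3$. Put $p_i(\eps)=p_i+(\eps c_i/a_i,0,0)$ and
\[
F_\eps=\eps X^4+\sum a_iL_{p_i(\eps)}^{[4]},\qquad
G_\eps=X^3+\sum c_iL_{p_i(\eps)}^{[3]} .
\]
Then $x\circ F_\eps=\eps G_\eps$. Hence $S_0$, $S_1$ and the spaces
\[
M_2=\langle X^2,\ L_{p_i(\eps)}^{[2]}\ (1\le i\le3)\rangle,\quad
M_3=\langle y\circ F_\eps,\ z\circ F_\eps,\ G_\eps\rangle,\quad
M_4=\langle F_\eps\rangle
\]
form a submodule $M(\eps)$ of $S$. At $\eps=0$ it is the given point of $\mathcal Y$, and the listed vectors are independent. So $M(\eps)$ is a family in $G_T$ over a neighborhood of $0$.

For $\eps\ne0$ in this neighborhood, $R_1\circ F_\eps=M_3$. Also $R_2\circ F_\eps=M_2$, because the four points impose independent conditions on conics and have nonzero coefficients in $F_\eps$. Finally $R_3\circ F_\eps=S_1$ by symmetry. Thus $M(\eps)=R\circ F_\eps$, a point of $\Gor(T)$.
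\end{proof}

\section{Algebras that are not limits of Gorenstein algebras.}\label{nosec}
We now prove (i)$\Rightarrow$(iii) of Theorem \ref{1thm}. Assume that $r\ge3$ and $j\ge3$, and that $T$ is neither $(1,3^k,1)$ nor $(1,3,4,3,1)$. We must find an algebra in $G_T$ outside $\overline{\Gor(T)}$.

If $T$ is an SI-sequence with $j\ge4$, then $h_2\ge0$, and $h_2=0$ forces $T=(1,r^{j-1},1)$. So Figure \ref{casesfig} covers all cases.

\begin{figure}[h]
\centering
\begin{tabular}{l|l}
Sequence $T$ & Treated in\\\hline
not an SI-sequence & Proposition \ref{SIprop}\\
SI, $j\ge4$, $h_2\ge2$ & Theorem \ref{2thm} with $d=1$\\
SI, $j\ge5$, $h_2=1$ & Proposition \ref{oneprop}\\
$(1,r,r+1,r,1)$, $r\ge4$ & Proposition \ref{fourprop}\\
$(1,r^k,1)$, $r\ge4$, $k\ge3$ & Proposition \ref{fourprop}\\
$(1,r,r,1)$, $r\ge4$ & Proposition \ref{cubicprop}
\end{tabular}
\caption{The cases in which $\Gor(T)$ is not dense.}\label{casesfig}
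\end{figure}

\subsection{Reduction to SI-sequences.}
T.~Harima showed that the SI-sequences are the Hilbert functions of Gorenstein algebras with the weak Lefschetz property \cite{Ha}. We construct a monomial algebra in $G_T$ near which every Gorenstein algebra has this property.

\begin{proposition}\label{SIprop}
Let $r\ge2$. If $\Gor(T)$ is dense in $G_T$, then $T$ is an SI-sequence.
\end{proposition}
\begin{proof}
Let $q\ge1$ be the largest index with $t_{q-1}<t_q$, and put $z=x_r$. We first construct $A\in G_T$ such that
\begin{equation}\label{lefeq}
z:A_{q-1}\to A_q\text{ is injective, and }z:A_i\to A_{i+1}\text{ is onto for }i\ge q .
\end{equation}

Let $J$ be the lexicographic ideal with $H(R/J)=T$, for $x_1>\cdots>x_r$. For $i<q$ let $\mathcal B_i$ be the set of monomials of degree $i$ outside $J$. If $u\in\mathcal B_{q-1}$ then $zu\notin R_1J_{q-1}$, since $zu=x_nv$ with $v\in J_{q-1}$ would give $u\ge v$ and so $u\in J$. At least $t_q$ monomials of degree $q$ lie outside $R_1J_{q-1}$. We can therefore choose a set $\mathcal B_q$ of $t_q$ such monomials containing $z\mathcal B_{q-1}$.

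If $x_nu\in\mathcal B_q$, then $u\in\mathcal B_{q-1}$ and so $zu\in\mathcal B_q$. Hence setting $z=1$ turns $\mathcal B_q$ into an order ideal $\Delta_q$. As $T$ is nonincreasing from degree $q$ on, we may remove maximal elements to obtain order ideals $\Delta_q\supset\Delta_{q+1}\supset\cdots\supset\Delta_j$ with $|\Delta_i|=t_i$. Let $\mathcal B_i$ be the homogenization of $\Delta_i$ to degree $i$ by powers of $z$.

The union of the $\mathcal B_i$ is closed under taking divisors, so it is the monomial basis of an algebra $A\in G_T$. We have $z\mathcal B_{q-1}\subset\mathcal B_q$, and $\mathcal B_{i+1}\subset z\mathcal B_i$ for $i\ge q$. This is \eqref{lefeq}.

Condition \eqref{lefeq} is open, so by density it holds for some Gorenstein algebra $A$. Suppose that $a\in A_i$ with $i<q$ and $za=0$. Then $aA_{q-1-i}=0$ by \eqref{lefeq}, and so $a=0$. Hence
\[
H(A/zA)=(h_0,\ldots,h_q,0,\ldots).
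\]
In particular $T$ is nondecreasing up to degree $q$. Since $t_{j-q}>t_{j-q+1}$, we get $q\le j-q$. Between degrees $q$ and $j-q$ the sequence $T$ is nonincreasing with equal end values, hence constant. So $(h_0,\ldots,h_m)$ is the Hilbert function of $A/zA$.
\end{proof}

\subsection{Components from sets of points: proof of Theorem \ref{2thm}.}\label{manysec}
Let $T$ be an SI-sequence, and let $1\le d\le m-1$ with $h_{d+1}\ge2$. By Macaulay's theorem $h_d\ge2$, and there is an order ideal $\Delta\subset\mathbb N^{r-1}$ having $h_i$ elements of degree $i$ for $i\le m$ and none of higher degree. Put
\[
\Gamma_i=\{p_a:a\in\Delta,\ |a|\le i\},\qquad
\Gamma'=\Gamma_{d+1}\setminus\Gamma_{d-1},\qquad P=I(\Gamma_{d-1}).
\]
Let $\kk^{\Gamma'}$ be the ring of functions on $\Gamma'$, of dimension $h_d+h_{d+1}$. Let $V\subset\kk^{\Gamma'}$ be the image of $P_d$. By Lemma \ref{pointslem}(i) and \eqref{trieq}, the $f_a$ with $a\in\Delta$ and $|a|=d$ restrict to a basis of $V$. So $\dim V=h_d$.

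\begin{lemma}\label{genericlem}
A general $W\in\Grass(h_d,\kk^{\Gamma'})$ contains no subspace $\lambda V$ with $0\ne\lambda\in\kk^{\Gamma'}$.
\end{lemma}
\begin{proof}
Fix the support $\Sigma\neq\emptyset$ of $\lambda$. Let $\rho$ be the dimension of the restriction of $V$ to $\Sigma$, so that $\dim\lambda V=\rho$. Up to scalars $\lambda$ depends on $|\Sigma|-1$ parameters, and the condition $W\supset\lambda V$ has codimension $\rho h_{d+1}$. It suffices to show that
\begin{equation}\label{counteq}
|\Sigma|-1<\rho h_{d+1}.
\end{equation}

For $p_b\in\Gamma'$, the basis elements of $V$ that are nonzero at $p_b$ are indexed by the nonempty set $D(b)=\{a\le b:|a|=d\}$. In particular $\rho\ge1$.

Suppose that $\rho=1$. Then all points of $\Sigma$ have the same set $D(b)$. If this set has at least two elements, $b$ is their coordinatewise maximum. If it is $\{a\}$, then either $b=a$, or $b$ has degree $d+1$ and a single nonzero coordinate, in the same position as that of $a$. So $|\Sigma|\le2$, and \eqref{counteq} follows from $h_{d+1}\ge2$.

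Suppose that $\rho\ge2$. From $h_d\le\rho+|\Gamma'\setminus\Sigma|$ we get $|\Sigma|\le h_{d+1}+\rho$. Then \eqref{counteq} follows from $(\rho-1)(h_{d+1}-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2thm}]
{\it The algebra.} Fix $W$ as in Lemma \ref{genericlem}, and let $F=\sum_{p\in\Gamma_{d-1}}L_p^{[j]}$. The elements $L_p^{[n]}$, $p\in\Gamma_{d-1}$, are independent for $n\ge d-1$. So $(\Ann F)_i=P_i$ for $i\le j-d+1$. By Lemma \ref{pointslem}(i) and symmetry,
\begin{equation}\label{HFeq}
H(R/\Ann F)_i=\min(t_i,t_{d-1})\quad\text{for all }i .
\end{equation}
Define
\[
M_i=\begin{cases}
\langle\Gamma_{j-i}\rangle_i & \text{if } i<j-d,\\[2pt]
\langle\Gamma_{d-1}\rangle_i+\bigl\{\sum_{p\in\Gamma'}w(p)L_p^{[i]}:w\in W\bigr\} & \text{if } i=j-d,\\[2pt]
R_{j-i}\circ F & \text{if } j-d<i\le j .
\end{cases}
\]
This is a submodule of $S$, because the sets $\Gamma_i$ are nested and
\[
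R_d\circ F\subset M_{j-d}\subset\langle\Gamma_{d+1}\rangle_{j-d}.
\]
We have $\dim M_i=t_i$ for $i<j-d$ by Lemma \ref{pointslem}(i), and for $i>j-d$ by \eqref{HFeq}. Since $j-d-1\ge d+1$, the points of $\Gamma_{d+1}$ impose independent conditions in degrees $j-d-1$ and $j-d$. In particular $\dim M_{j-d}=t_{d-1}+h_d=t_{j-d}$.

Thus $M=A^\vee$ for some $A\in G_T$, with $Q(A)=R/\Ann F$. By \eqref{HFeq}, the ideal $N=N(A,j)$ lives in degrees $d,\ldots,j-d$. It is therefore the image of $P_{\ge d}$, and is generated by $N_d$. Moreover $N_{j-d}^*=M_{j-d}/\langle\Gamma_{d-1}\rangle_{j-d}\cong W$.

\smallskip\noindent
{\it Its balanced pairings.} Let $\beta$ be a balanced pairing on $N$. There is a linear map $f\mapsto w_f$ from $P_d$ to $W$ such that
\[
\beta(f,g)=\sum_{p\in\Gamma'}w_f(p)g(p)\qquad(f\in P_d,\ g\in P_{j-d}).
\]
Consider a linear relation $\sum_n\ell_ng_n=0$ in $R$, with $\ell_n\in R_1$ and $g_n\in P_d$. For $g\in P_{j-d-1}$ we obtain
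\[
0=\sum_n\beta(\ell_ng_n,g)=\sum_n\beta(g_n,\ell_ng)
=\sum_{p\in\Gamma'}\Bigl(\sum_n\ell_n(p)w_{g_n}(p)\Bigr)g(p).
\]
The restriction $P_{j-d-1}\to\kk^{\Gamma'}$ is onto, by the independence noted above. So for each $p\in\Gamma'$, the functional $f\mapsto w_f(p)$ on $P_d$ kills all the elements $\sum_n\ell_n(p)g_n$ arising from linear relations.

By Lemma \ref{pointslem}(ii), the quotient of $P_d$ by these elements is the fiber at $p$ of the ideal sheaf of $\Gamma_{d-1}$. As $p\notin\Gamma_{d-1}$, this fiber is one-dimensional, and the quotient map is evaluation at $p$. Hence $w_f(p)=\lambda(p)f(p)$ for a scalar $\lambda(p)$ independent of $f$.

It follows that $\lambda V\subset W$, and so $\lambda=0$. Thus $\beta(N_d,N)=0$. Since $N_d$ generates $N$ and $\beta$ is balanced, $\beta=0$. Corollary \ref{pairingcor} and \eqref{HFeq} give the required open set.

\smallskip\noindent
{\it The count.} For each allowed $d$ we have $t_{d-1}<t_d$. So the sequences \eqref{HFeq} differ from each other and from $T$. The corresponding open sets are therefore disjoint from each other and from the open set $\Gor(T)$. An irreducible component cannot meet two disjoint open sets, and the count follows.
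\end{proof}

\subsection{The case $t_2=r+1$, $j\ge5$.}
\begin{proposition}\label{oneprop}
Let $T$ be an SI-sequence with $r\ge3$, $h_2=1$ and $j\ge5$. Then $\Gor(T)$ is not dense in $G_T$.
\end{proposition}
\begin{proof}
By Macaulay's theorem there is an integer $\tau$ with $2\le\tau\le j/2$ such that
\[
t_i=r-1+\min(i,\tau,j-i)\qquad(1\le i\le j-1).
\]
Put $\sigma=\max(\tau,\,j-\tau-1)$. Then $2(\sigma+1)>j$. Also $\sigma\le j-3$, because $\tau\ge2$ and $j\ge5$. Name the variables $x,y,z,u_1,\ldots,u_{r-3}$, and let
\[
F=Y^\sigma Z^{j-\sigma}+\sum_nU_n^j,\qquad M=R\circ F+R\circ Y^{j-1}+R\circ X^\tau .
\]
For $1\le i\le j-1$, a basis of $(R\circ F)_i$ consists of the $r-3$ elements $U_n^i$ and the divisors of degree $i$ of $Y^\sigma Z^{j-\sigma}$. The number of these divisors is $i+1$ for $i\le\tau$, is $\tau+2$ for $\tau<i\le\sigma$, and is $j-i+1$ for $i>\sigma$. To get a basis of $M_i$ we add $X^i$ in the first range and $Y^i$ in the third. So $M=A^\vee$ with $A\in G_T$.

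In $A$ we have $xy=x^{\tau+1}=0$, and $N=N(A,j)$ has the basis
\[
x,\ldots,x^\tau,\quad y^{\sigma+1},\ldots,y^{j-1}.
\]
Let $\beta$ be a balanced pairing, and consider two basis elements whose degrees add up to $j$. They are not both powers of $y$. The transpose of $\beta$ is also balanced, so it suffices to treat $\beta(x^a,v)$ with $\deg v=j-a$.

If $a\ge2$, then $\beta(x^a,v)=\beta(x^{a-1},xv)=0$, since $\deg v\ge\tau$ gives $xv=0$. If $a=1$, then $v=y^{j-1}$. As $y^{j-2}\in N$, we get $\beta(x,y^{j-1})=\beta(yx,y^{j-2})=0$. So $\beta=0$, and Corollary \ref{pairingcor} applies.
\end{proof}

\subsection{The remaining sequences of codimension at least four.}
In the next proof we use Proposition \ref{rigidprop} with $e=3$ rather than $e=j$.

\begin{proposition}\label{fourprop}
Let $r\ge4$, and let $T=(1,r^k,1)$ with $k\ge3$, or $T=(1,r,r+1,r,1)$. Then $\Gor(T)$ is not dense in $G_T$.
\end{proposition}
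\begin{proof}
Name the variables $x_1,x_2,y,z,u_1,\ldots,u_{r-4}$. Let $\Gamma$ consist of four points on the line where only $y$ and $z$ can be nonzero, together with the $r-4$ coordinate points belonging to the $u_n$. Then $\dim\langle\Gamma\rangle_2=r-1$, and $\dim\langle\Gamma\rangle_i=r$ for $i\ge3$. Put
\[
K=\begin{cases}
\langle X_1^2+X_2^2\rangle&\text{if }t_2=r,\\
\langle X_1^2+X_2Y,\ X_2^2+X_1Z\rangle&\text{if }t_2=r+1 .
\end{cases}
\]
Choose $p\in\Gamma$, and define $A\in G_T$ by $A^\vee_i=S_i$ for $i\le1$ and
\[
A^\vee_2=\langle\Gamma\rangle_2\oplus K,\qquad
A^\vee_i=\langle\Gamma\rangle_i\ \ (3\le i<j),\qquad
A^\vee_j=\langle L_p^{[j]}\rangle .
\]
Let $B\subset A$ be the subalgebra generated by $y,z$ and the $u_n$. For $1\le i\le3$ we have $B_i=\kk[y,z]_i\oplus\bigoplus_n\kk u_n^i$, and products of elements from different summands vanish.

Write $\phi=\phi_{A,3}$ and $N=N(A,3)$. Then $A_3=B_3$ and $A_i=B_i\oplus N_i$ for $i=1,2$, where $N_1=\langle x_1,x_2\rangle$. For both choices of $K$ we have in $A$
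\begin{equation}\label{releq}
x_1x_2=x_1y=x_2z=x_1u_n=x_2u_n=0,\qquad
N_2=\langle x_1^2,x_2^2\rangle=x_1A_1=x_2A_1 .
\end{equation}

Let $\psi:N\to\coker\phi$ be a homomorphism. Lift $\psi(x_1)$ and $\psi(x_2)$ to $\psi_1,\psi_2\in E_1=\Hom_\kk(A_2,A_3)$. Since $x_2x_1=0$, there is $b\in A_2$ with
\[
\psi_1(x_2\ell)=b\ell\quad\text{for all }\ell\in A_1 .
\]
As $N_2A_1=0$, we may take $b\in B_2$. Setting $\ell=z$ and $\ell=u_n$ gives $bz=bu_n=0$, so $b=0$. By \eqref{releq}, $\psi_1$ vanishes on $N_2$. The same argument, with $x_1,y$ in place of $x_2,z$, shows that $\psi_2$ vanishes on $N_2$. Therefore $x_a\psi_a=0$ for $a=1,2$. So $\psi(x_a^2)=0$, that is, $\psi(N_2)=0$.

Fix $a\in\{1,2\}$. For $\ell\in\{y,z,u_1,\ldots,u_{r-4}\}$ we now have $\ell\psi(x_a)=0$. So there is $b_\ell\in B_2$ with $\psi_a(\ell\ell')=b_\ell\ell'$ for all $\ell'\in A_1$. For any two of these variables this gives
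\[
b_\ell\,\ell'=b_{\ell'}\,\ell\quad\text{in }B_3 .
\]
When $\ell$ and $\ell'$ lie in different summands, both sides vanish. Hence $b_y,b_z\in\kk[y,z]_2$, and $b_{u_n}=c_nu_n^2$ with $c_n\in\kk$. From $b_yz=b_zy$ we get $b_y=c_0y$ and $b_z=c_0z$ with $c_0\in\kk[y,z]_1$.

Put $c=c_0+\sum_nc_nu_n$. Then $\psi_a$ and $\phi(c)$ agree on $B_2$, and both vanish on $N_2$. So $\psi(x_a)=0$. Thus $\psi=0$, and Proposition \ref{rigidprop} shows that $A\notin\overline{\Gor(T)}$.
\end{proof}

The last case follows from a dimension comparison of the kind made in \cite{AEIY}.

\begin{proposition}\label{cubicprop}
For $T=(1,r,r,1)$ with $r\ge4$, $\Gor(T)$ is not dense in $G_T$.
\end{proposition}
\begin{proof}
The family $\Gor(T)$ maps injectively to $\PP(S_3)$, which has dimension $\binom{r+2}{3}-1$. On the other hand, we may take $A_3^\vee=\langle L_p^{[3]}\rangle$ for any point $p$, and for $A_2^\vee$ any $r$-dimensional space containing $L_p^{[2]}$. This gives a subfamily of $G_T$ of dimension $(r-1)\bigl(1+\binom r2\bigr)$. The second dimension exceeds the first by $r(r-1)(2r-7)/6$, which is positive.
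\end{proof}

All cases of Figure \ref{casesfig} are now settled, and Theorem \ref{1thm} is proved.

\section{Further questions.}
Theorem \ref{2thm} gives only a lower bound. For $T=(1,3,4,4,3,1)$ the bound is zero, although Proposition \ref{oneprop} gives a component without Gorenstein algebras.

\begin{question}
For a Gorenstein sequence $T$ of codimension three, which sequences occur as $H(Q(A))$ for the general algebra $A$ of a component of $G_T$? Can two components have the same such sequence?
\end{question}

\end{document}
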